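# Compressed Sensing of Histograms, Piecewise Polynomials and Trees; In Sublinear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery, from linear measurements of $x\in\mathbb R^n$, of a near-best $\ell_2$ approximation of $x$ by a histogram or piecewise polynomial with $k$ pieces. To our knowledge, every earlier scheme either decodes in time at least $n$ or needs order $k\log^2(n/k)$ measurements or more. We obtain a $(1+\epsilon)$-approximation with $O(k)$ pieces from $O(\epsilon^{-1}k\log(n/k))$ measurements, which is optimal, in time $\epsilon^{-1}k\,\mathrm{polylog}\,n$.

The main ingredient is a sublinear-time scheme for tree-sparse vectors. It builds on the observation of Nakos and Song [STOC 2019] that Gaussian measurements overlook a coordinate with probability polynomially small in its heaviness. The scheme also approximates arbitrary $K$-node wavelet trees within a constant factor from $O(K\log\log n)$ measurements, where sublinear-time decoders previously needed $O(K\log(n/K))$.

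## 1 Introduction

In compressed sensing we observe $y=\Phi x$, for a matrix $\Phi\in\mathbb R^{m\times n}$ with $m\ll n$, and look for a simple vector close to $x$. Most of the theory takes "simple" to mean sparse. Many signals are dense, however, and are simple because they change their behavior in few places. Databases summarize a column by a histogram [JKM+98], statisticians describe a time series by its change points [FMS14], and the large wavelet coefficients of a piecewise smooth signal form a tree [BCDH10].

When $n$ is huge, we want both few measurements and a decoder that does not visit all $n$ coordinates. For sparse vectors the two goals can be met together [GLPS12, NS19]. For histograms, whose sketching goes back to Gilbert, Guha, Indyk, Kotidis, Muthukrishnan and Strauss [GGI+02], one of them has had to be given up.

### 1.1 Previous work

All guarantees below are for-each: $x$ is fixed, and then $\Phi$ is drawn at random.

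**Measurements.** Piecewise polynomials with $k$ pieces form a union of $\binom{n-1}{k-1}$ subspaces of dimension $O(k)$. Model-based compressed sensing [BCDH10, Blu11] therefore gives a constant-factor approximation from $O(k\log(n/k))$ Gaussian measurements. For $K$-node trees it needs $O(K)$ measurements. These decoders work with vectors of length $n$, including the fast one of Hegde, Indyk and Schmidt [HIS14].

**Decoding time.** The histogram sketch of [GGI+02] has size and decoding time $\mathrm{poly}(k,\log n,1/\epsilon)$. The best sublinear-time bound we know comes from sparse recovery [GLPS12, NS19] in a wavelet basis. A signal with $k$ pieces has up to $k\log(n/k)$ wavelet coefficients, and locating each costs $\log(n/k)$ measurements, so a logarithmic factor is lost. Structure has been exploited in sublinear time for block-sparse vectors [Pri11, CKSZ17, NS19], and for nonnegative vectors under the Earth Mover Distance [IP11].

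**Encoding time.** The cost of updating the sketch is governed by the column sparsity of $\Phi$. It is polylogarithmic for the wavelet-based schemes, whereas Gaussian matrices are dense.

### 1.2 Our result

We show that histograms, and piecewise polynomials of any fixed degree, need asymptotically no more measurements than sparse vectors, even when the decoder must run in time nearly linear in $k$. The reason is that a breakpoint produces a whole path of wavelet coefficients, and we locate the path for the price of locating one coefficient.

### 1.3 Notation

Logarithms are in base 2, and $\|\cdot\|$ is the $\ell_2$ norm. We write $x_S$ for the restriction of $x$ to $S$, and $x_{-k}$ for $x$ with its $k$ largest entries zeroed.

Fix an integer $d\ge1$; hidden constants may depend on it. Let $\mathcal P_k$ be the set of vectors that equal a polynomial of degree less than $d$ on each of at most $k$ intervals partitioning $[n]$. Histograms are the case $d=1$. Put $\mathrm{OPT}_k(x)=\min_{p\in\mathcal P_k}\|x-p\|$.

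A *subforest* of a rooted forest is a set of nodes closed under taking ancestors. Let $\mathcal T(K,k)$ be the family of subforests with at most $K$ nodes and at most $k$ leaves. We write $u\preceq v$ if $u$ is $v$ or a descendant of $v$.

Running times count arithmetic operations, given query access to the random choices defining $\Phi$.

### 1.4 Technical statements

| Reference | Measurements | Decoding time | Output |
|---|---|---|---|
| [GGI+02], $d=1$ | $\mathrm{poly}(k,\log n,1/\epsilon)$ | $\mathrm{poly}(k,\log n,1/\epsilon)$ | $k$ pieces |
| [BCDH10, Blu11] | $k\log(n/k)$ | $\mathrm{poly}(n)$ | $k$ pieces |
| Wavelets and [GLPS12, NS19] | $\epsilon^{-1}k\log^2(n/k)$ | $\epsilon^{-1}k\,\mathrm{polylog}\,n$ | $k\log(n/k)$ wavelets |
| Theorem 1.2 | $\epsilon^{-1}k\log(n/k)$ | $\epsilon^{-1}k\,\mathrm{polylog}\,n$ | $O(k)$ pieces |
| Lower bound [PW11] | $\epsilon^{-1}k\log(n/k)$ | | any |

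*Table 1: Bounds up to constant factors. The second row projects onto $\mathcal P_k$ by dynamic programming and gives only a constant-factor approximation.*

**Problem 1.1 (piecewise polynomial recovery).** Design a random matrix $\Phi$ and a decoder that, for every fixed $x\in\mathbb R^n$, computes from $\Phi x$ a vector $\hat p$ satisfying $\|x-\hat p\|\le(1+\epsilon)\mathrm{OPT}_k(x)$ with probability at least $9/10$.

**Theorem 1.2 (piecewise polynomials).** *Let $1\le k\le n/2$ and $k/n\le\epsilon\le1$. Problem 1.1 can be solved with $O(\epsilon^{-1}k\log(n/k))$ measurements, column sparsity $O(\log^2(n/k))$, decoding time $\epsilon^{-1}k\,\mathrm{polylog}\,n$, and $\hat p\in\mathcal P_{O(k)}$.*

**Theorem 1.3 (trees).** *Let $x$ be indexed by a forest with at most $K$ roots, at most two children per node, and at most $D$ nodes on each root-to-leaf path. Let $k\le K\le kD$ and $\epsilon\in(0,1]$. There is a random matrix with*
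$$m=O\big(\epsilon^{-2}K\log(2kD/K)\big)$$
*rows and column sparsity $O(D)$, and a decoder running in time $O(mD\log m)$, whose output satisfies*
$$\|x-\hat x\|\le(1+\epsilon)\min_{P\in\mathcal T(K,k)}\|x_{P^c}\|$$
*with probability at least $0.97$. The output has $O(m)$ nonzero entries.*

**Remark 1.4.** Price and Woodruff [PW11] proved that achieving $\|x-\hat x\|\le(1+\epsilon)\|x_{-k}\|$ with failure probability below $1/2$ needs $\Omega(\epsilon^{-1}k\log(n/k))$ measurements when $\epsilon>\sqrt{k\log n/n}$, even if $\hat x$ is not sparse. Every $k$-sparse vector lies in $\mathcal P_{2k+1}$. So Theorem 1.2 has the optimal number of measurements for $k\ge3$ and this range of $\epsilon$.

**Remark 1.5.** For constant $\epsilon$, Theorem 1.3 uses $O(K)$ measurements when $K=\Omega(kD)$, which is optimal. For arbitrary $K$-node subtrees of a complete binary tree, take $k=K$ to get $O(K\log\log n)$. We do not know whether $O(K)$ is possible there in polylogarithmic time per node. We also do not try to reduce the number of random bits.

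### 1.5 Overview of techniques and difference with previous work

#### 1.5.1 Summary of [NS19]

Nakos and Song find the heavy coordinates of a vector by descending a forest of intervals. Each node is hashed to a bucket, which receives a Gaussian combination of the coordinates below that node. Collisions can only increase the variance of the bucket. Hence the chance of overlooking a coordinate decays polynomially in its heaviness, whatever else the bucket contains. Nothing has to be subtracted during the search, and it suffices to bound the expected mass that is missed.

This idea is the basis of our scheme, but their search cannot be used as it stands. To afford about $\log\log n$ repetitions per level, it branches about $\log n/\log\log n$ ways, which skips most levels of the binary tree. In our problem the skipped nodes carry coefficients. Those just below the place where the search stops can be arbitrarily large, and keeping all of them multiplies the number of unknowns by the branching factor.

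#### 1.5.2 Our approach

**Step 1: The Identification Step**

**Lemma 1.6 (identification sketch).** *In the setting of Theorem 1.3, there is a random matrix with $m=O(\epsilon^{-1}K\log(2kD/K))$ rows and column sparsity $O(D)$, from whose measurements one finds a subforest $S$ of size $O(m)$ in time $O(mD\log m)$. For every fixed $P\in\mathcal T(K,k)$, with probability at least $0.98$,*
$$\|x_{P\setminus S}\|^2\le\epsilon\|x_{P^c}\|^2 .$$

We visit every level and give each node a single test, which errs with constant probability. A node is accepted if at least half of the tests pass on every suffix of its root path. The search looks $O(\log D)$ levels ahead for the next accepted node. This rule is in the spirit of sequential decoding [Fan63]; searching a wavelet tree by energy also appears in [CGS06].

A counting argument of Peierls type shows that the accepted set is small. The heaviness argument shows that the search loses little mass in expectation.

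**Step 2: Set Query**

**Lemma 1.7 (set query, [Pri11]).** *For $\epsilon\in(0,1]$ there is a random matrix with $O(s/\epsilon)$ rows and constant column sparsity with the following property. Given the measurements of $x$ and a set $S$ of size at most $s$, chosen independently of the matrix, one finds in time $O(s/\epsilon)$ a vector $\hat x$ supported on $S$ with $\|\hat x-x_S\|^2\le\epsilon\|x_{S^c}\|^2$, with probability at least $0.99$.*

The first two steps give Theorem 1.3. For piecewise polynomials we run them in a wavelet basis with $\epsilon=1$, leaving a residual $r$ of norm $O(\mathrm{OPT}_k(x))$.

**Step 3: The Refinement Step**

**Lemma 1.8 (refinement sketch).** *Let $k\le n/2$, with $k$ and $n$ powers of two, and let $\epsilon\in(0,1]$. There is a random matrix with $O(\epsilon^{-1}k\log(n/k))$ rows and column sparsity $O(\log(n/k))$ with the following property. From the measurements of $r\in\mathbb R^n$, one finds an $O(k/\epsilon)$-sparse $\hat r$ in time $\epsilon^{-1}k\,\mathrm{polylog}\,n$. With probability at least $0.99$, we have $\|r-\hat r\|=O(\|r\|)$ and*
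$$r-\hat r=e'+e'',\qquad\|e'\|_\infty\le\sqrt{\epsilon/k}\,\|r\|,\qquad\|e''\|\le20\sqrt\epsilon\,\|r\|.$$

This step combines known heavy-hitter tools. It does not make the error small in norm. It makes the error nearly orthogonal to every signal with $O(k)$ pieces.

**Step 4: The Rounding Step**

Let $n$ be a power of two. A *dyadic description* of $z\in\mathbb R^n$ is a full binary tree of dyadic intervals rooted at $[n]$, together with polynomials of degree less than $d$ that equal $z$ on its leaves.

**Lemma 1.9 (rounding).** *There is a constant $\gamma=\gamma(d)$ for which the following holds. Suppose $z$ has a dyadic description with $M$ nodes, $\|x-z\|=O(\mathrm{OPT}_k(x))$, and*
$$|\langle x-z,p\rangle|\le\sqrt\epsilon\,\mathrm{OPT}_k(x)\,\|p\|\qquad\text{for all }p\in\mathcal P_{\gamma k}.\tag{1}$$
*Then from $z$ one can compute, in time $O(M\log M\log(n/\epsilon))$, a vector $\hat p\in\mathcal P_{\gamma k}$ with $\|x-\hat p\|^2\le(1+O(\epsilon))\mathrm{OPT}_k(x)^2$.*

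We cut $z$ into intervals that pass a multiscale test, as in [DK01, FMS14]. The extra pieces then pay for the optimal breakpoints that we miss. Related exchange arguments appear in [PW11, ADH+15].

### 1.6 Applications to other problems

**Exactly $k$ pieces.** For histograms we can return at most $k$ pieces, using $O(\epsilon^{-2}k\log(n/k))$ measurements and time $\mathrm{poly}(k,\log n,1/\epsilon)$. The proof is in Section D.4.

**Signals on graphs.** Suppose the benchmark consists of the signals on a connected graph that change value across at most $k$ edges. Images with sparse gradient are an example. List the vertices in depth-first order, as in [PSST18]. The tree paths between consecutive vertices use each edge at most twice, so every benchmark signal is a histogram with at most $2k+1$ pieces. Theorem 1.2 thus gives the $(1+\epsilon)$ guarantee on every connected graph, with the same bounds. The output is a histogram in this order.

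## A The Identification Linear Sketch

This section proves Lemma 1.6. Fix $x$ and $P\in\mathcal T(K,k)$, and put $\tau=\|x_{P^c}\|$. Nodes below the first $K$ levels belong to no member of $\mathcal T(K,k)$. We give them zero columns, and so may assume $D\le K$.

### A.1 Design of the sketch and decoding algorithm

| Notation | Choice | Role |
|---|---|---|
| $\delta$ | $2^{-40}$ | error of one test |
| $\epsilon_0$ | $\delta\epsilon/300$ | internal accuracy |
| $w(i)$ | $K/(K+ki)$ | weight at distance $i$ |
| $W$ | $\sum_{i=0}^{D-1}w(i)$ | total weight |
| $N_0$ | $\lceil K+8kW/(\delta\epsilon_0)\rceil$ | bound on loud nodes |
| $s_0$ | $8N_0$ | bound on the output size |
| $B$ | $3s_0/\delta$ | number of buckets |
| $b$ | $\lceil\log 2D\rceil$ | look-ahead |

*Table 2: Parameters of Section A. The constants are not optimized.*

Note that $w(i)\ge1/(i+1)$, and that
$$kW\le k+K\ln(1+kD/K)=O\big(K\log(2kD/K)\big).$$

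**Definition A.1 (sketching matrix).** Let $h$ hash the nodes independently and uniformly to $[B]$. For $u\preceq v$, let $g_{v,u}\sim\mathcal N(0,I_4)$ be independent. Bucket $\beta$ holds the four measurements
$$y_\beta=\sum_{v:\,h(v)=\beta}\ \sum_{u\preceq v}\sqrt{w(\mathrm{dist}(v,u))}\;x_u\,g_{v,u}.$$

Define
$$f(v)=\sum_{u\preceq v}w(\mathrm{dist}(v,u))\,x_u^2,\qquad F_\beta=\sum_{v:\,h(v)=\beta}f(v).$$
Given $h$, the vectors $y_\beta\sim\mathcal N(0,F_\beta I_4)$ are independent. The $\chi^2_4$ density at $t$ is at most $t/4$. Together with Markov's inequality, this gives, for $\lambda>0$,
$$\Pr\big[\|y_\beta\|^2<\lambda\mid h\big]\le(\lambda/F_\beta)^2,\qquad\Pr\big[\|y_\beta\|^2\ge\lambda\mid h\big]\le4F_\beta/\lambda.\tag{2}$$

**Definition A.2 (records).** Suppose some buckets are declared passing. A node *passes* if its bucket does, and *fails* otherwise.

- A node $v$ is a *record* if every suffix of the path from its root to $v$ has at least as many passing nodes as failing nodes.
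- A record is *reached* if it lies in the first $b$ levels, or if it has a reached record as a proper ancestor within distance $b$.
- The *explored subforest* consists of the reached records and their ancestors.

Let $S(\lambda)$ be the explored subforest when the passing buckets are those with $\|y_\beta\|^2\ge\lambda$.

Declaring more buckets passing can only enlarge the explored subforest. The decoder uses this in place of an estimate of $\tau$.

**Algorithm 1 (identification).**

1. Sort the buckets by decreasing $\|y_\beta\|$.
2. Let $S_j$ be the explored subforest when the first $j$ buckets pass. Note that $S_0=\emptyset$.
3. Find by binary search the largest $j$ with $|S_j|\le s_0$, and return $S=S_j$.

Each $S(\lambda)$ equals some $S_j$. Hence $S\supseteq S(\lambda)$ whenever $|S(\lambda)|\le s_0$. In Sections A.2 and A.3 we fix any $\lambda>0$ with $\lambda\ge\epsilon_0\tau^2/k$.

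### A.2 Bounding the size of the output

**Lemma A.3 (few nodes are explored).** *With probability at least $0.99$, $|S(\lambda)|\le s_0$.*

*Proof.* Descendants of a node outside $P$ are outside $P$, so
$$\sum_{v\notin P}f(v)\le W\tau^2\le kW\lambda/\epsilon_0.\tag{3}$$
Call $v$ *loud* if $v\in P$ or $f(v)>\delta\lambda/8$, and *quiet* otherwise. By (3), at most $N_0$ nodes are loud.

Fix a set $A$ of $s$ nodes, where $s_0<s\le2s_0$. We bound the probability that at least half of $A$ passes.

First hash every node except the quiet nodes of $A$. Call a bucket *hot* if it now contains a node of $P$, or if its nodes have total $f$-value above $\delta\lambda/8$. By (3), at most $N_0$ buckets are hot, whatever the hash values are.

Next hash the quiet nodes of $A$ one at a time. Call one *unlucky* if it lands in a hot bucket, or in the bucket of an earlier quiet node of $A$. This has conditional probability at most $(N_0+s)/B\le\delta$. Let $U$ be the number of unlucky nodes.

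Call a quiet node of $A$ *clean* if its bucket is not hot and holds no other quiet node of $A$. At most $2U$ quiet nodes of $A$ are not clean. Clean nodes occupy distinct buckets, each with $F_\beta\le\delta\lambda/4$. By (2), given $h$, they pass independently, each with probability at most $\delta$. Let $Z$ be the number of clean nodes that pass.

At most $N_0+2U+Z$ nodes of $A$ pass, and $N_0\le s/8$. So if half of $A$ passes, then $U\ge s/8$ or $Z\ge s/8$. This has probability at most $2\cdot2^s\delta^{s/8}$.

A subforest with $s$ nodes is specified, in breadth-first order, by one bit for each root and one bit for each child of an included node. There are therefore at most $2^{K+2s}\le8^s$ such subforests. The probability that at least half the nodes pass in some subforest with size in $(s_0,2s_0]$ is at most
$$\sum_{s>s_0}2\cdot16^s\,\delta^{s/8}=\sum_{s>s_0}2^{1-s}<0.01 .$$

Now suppose $|S(\lambda)|>s_0$. Take the union of root-to-record paths, one at a time, until its size first exceeds $s_0$. The result is a subforest of size at most $s_0+D\le2s_0$. Each path contributes one of its suffixes, so at least half of the nodes pass. This is the event bounded above. ∎

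### A.3 Guarantees of the algorithm

The *core* is the set of $v\in P$ such that $v$ and all its ancestors have $f$-value at least $\lambda/\delta$.

**Claim A.4 (mass outside the core).** *The nodes of $P$ outside the core have total squared mass at most $2k\lambda/\delta$.*

*Proof.* These nodes split into maximal subtrees $Q_v$ of $P$, whose roots $v$ satisfy $f(v)<\lambda/\delta$. No such root is an ancestor of another, so there are at most $k$ of them. Every node of $Q_v$ is within distance $|Q_v|$ of $v$. Therefore
$$\|x_{Q_v}\|^2\le f(v)/w(|Q_v|)\le(\lambda/\delta)\big(1+k|Q_v|/K\big).$$
Sum over $v$ and use $\sum_v|Q_v|\le K$. ∎

**Claim A.5 (long failures are rare).** *On a fixed downward path of $\ell$ core nodes, more than half of the nodes fail with probability at most $2^{-8\ell}$.*

*Proof.* Call a node a *repeat* if it shares its bucket with an earlier node of the path. Each node is a repeat with conditional probability at most $\ell/B\le\delta$. The other nodes occupy distinct buckets. By (2), given $h$, they fail independently, each with probability at most $\delta$.

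If more than half of the nodes fail, then there are at least $\ell/4$ repeats, or at least $\ell/4$ failures among the other nodes. The probability is at most $2\cdot2^\ell\delta^{\ell/4}\le2^{-8\ell}$. ∎

**Lemma A.6 (expected missed mass).** $\mathbf E\,\|x_{P\setminus S(\lambda)}\|^2\le3k\lambda/\delta$.

*Proof.* Fix a core node $u$ with $x_u\ne0$. Let $e(u)$ be the largest distance from $u$ to a descendant in the core. Consider the path from the root, through $u$, to such a descendant.

Suppose $u\notin S(\lambda)$. Then no node at or below $u$ on this path is a reached record. Let $c$ be the node following the last reached record on the path, or the root if there is none. Then $c$ is an ancestor of $u$ at some distance $i\ge0$. Put
$$\ell_i=\min\{b,\ i+1+e(u)\},$$
and consider the segment of $\ell_i$ nodes of the path that starts at $c$.

Every prefix of this segment has more failures than passes. Otherwise the shortest offending prefix would end in a record, and that record would be reached. In particular, $c$ fails, and more than half of the segment fails.

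We have $f(c)\ge w(i)x_u^2\ge x_u^2/(i+1)$. Apply (2) to the first event and Claim A.5 to the second. Bounding the minimum of two numbers by their geometric mean,
$$\Pr[u\notin S(\lambda)]\le\sum_{i<D}\min\left\{\Big(\frac{(i+1)\lambda}{x_u^2}\Big)^2,\ 2^{-8\ell_i}\right\}\le\frac{\lambda}{x_u^2}\sum_{i<D}(i+1)\,2^{-4\ell_i}.$$
The factor $1/x_u^2$ is the gain from heaviness, and it cancels the cost of missing $u$. Since $2^{-4\ell_i}\le2^{-4(i+1+e(u))}+(2D)^{-4}$, we obtain
$$x_u^2\,\Pr[u\notin S(\lambda)]\le\lambda\big(2^{-e(u)}+1/D\big).$$

Among core nodes with the same value of $e(u)$, none is an ancestor of another, so there are at most $k$ of them. Summing over the core gives at most $\lambda(2k+K/D)\le3k\lambda$. Adding Claim A.4 completes the proof. ∎

### A.4 Time, measurements, column sparsity, and probability

**Success probability.** By Lemmas A.3 and A.6 and Markov's inequality, with probability at least $0.98$ we have $\|x_{P\setminus S}\|^2\le300k\lambda/\delta$. If $\tau>0$, take $\lambda=\epsilon_0\tau^2/k$, and the right side equals $\epsilon\tau^2$. If $\tau=0$, let $\lambda\downarrow0$. The output $S$ does not depend on $\lambda$, so these events are nested and the bound holds in the limit.

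**Measurements and column sparsity.** There are $4B=O(\epsilon^{-1}K\log(2kD/K))$ rows. A coordinate contributes only to the buckets of its node and that node's ancestors, so its column has at most $4D$ nonzero entries.

**Decoding time.** To compute $S_j$, search the first $b$ levels, and then the $b$ levels below each reached record. Abort once more than $s_0$ nodes have entered $S_j$. Each root or record costs $O(2^b)=O(D)$, so one run takes time $O(s_0D)$. The binary search makes $O(\log B)$ runs. This proves Lemma 1.6. ∎

## B The Refinement Linear Sketch

This section proves Lemma 1.8. We use the following result of Larsen, Nelson, Nguyễn and Thorup.

**Theorem B.1 ([LNNT16]).** *For vectors $v\in\mathbb R^{n'}$ and an integer $s\ge1$, there is a linear sketch with $O(s\log n')$ rows and column sparsity $O(\log n')$. From it one computes, in time $s\,\mathrm{polylog}\,n'$, a list of $O(s)$ indices. With probability at least $1-1/n'$, the list contains every $i$ with $v_i^2>\|v_{-s}\|^2/s$.*

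Put $q=n/k$ and $\Delta=\sqrt{\epsilon/k}\,\|r\|$. If $\epsilon<1/q$, then $n<k/\epsilon$ and we measure every coordinate. So assume $\epsilon\ge1/q$.

### B.1 Design of the sketching matrix

**The list.** If $k\le q$, then $n\le q^2$, and we apply Theorem B.1 to $r$ with $s=\lceil k/\epsilon\rceil$.

Otherwise, arrange the coordinates in an array with $q^2$ rows and $G=k/q$ columns. Shift each row cyclically by an independent uniform offset. Apply Theorem B.1 to each column, with $s=\lceil2q/\epsilon\rceil$, and merge the lists.

In both cases we use $O(\epsilon^{-1}k\log q)$ measurements and obtain a list of $O(k/\epsilon)$ indices.

**The values.** Independently, take a CountSketch [CCF02] with $\lceil16k/\epsilon\rceil$ buckets and an odd number $T=O(\log q)$ of repetitions, where $T\ge\max\{5,\log q\}$. Let $\tilde r_i$ be its median estimate of $r_i$. Set $\hat r_i=\tilde r_i$ on the list, and $\hat r_i=0$ elsewhere.

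The bounds on measurements, column sparsity and time are immediate.

### B.2 Guarantees of the algorithm

**Claim B.2.** *Each $i$ with $|r_i|>\Delta$ is listed with probability at least $1-3\epsilon$.*

*Proof.* If $k\le q$, this follows from Theorem B.1, since $1/n\le\epsilon$.

Otherwise, the other members of the column of $i$ are independent uniform choices, one from each other row. Let $H$ be the set of the $k$ largest coordinates. In expectation at most $k/G=q$ of these members lie in $H$. So with probability at least $1-\epsilon$, fewer than $s$ do.

The squared mass of the members outside $H$ has mean at most $\mu=q\|r\|^2/k$. It is a sum of independent terms, each at most $\|r\|^2/k=\mu/q$. By Chebyshev's inequality, it exceeds $2\mu$ with probability at most $1/q\le\epsilon$.

When neither bad event occurs, the column $v$ satisfies $\|v_{-s}\|^2/s\le2\mu/s\le\Delta^2$. Theorem B.1 then lists $i$, except with probability $q^{-2}\le\epsilon$. ∎

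One CountSketch repetition has mean squared error at most $\Delta^2/16$. Hence, for $t\ge1$,
$$\Pr\big[|\tilde r_i-r_i|>t\Delta\big]\le2^T(16t^2)^{-T/2}=(2t)^{-T}.$$
Integrating gives $\mathbf E\,(|\tilde r_i-r_i|-\Delta)_+^2\le2^{-T}\Delta^2\le\Delta^2/q$.

Let $e'$ be $r-\hat r$ with its entries clipped to $[-\Delta,\Delta]$, and let $e''=r-\hat r-e'$. Counting listed and unlisted coordinates separately,
$$\mathbf E\|e''\|^2\le n\Delta^2/q+3\epsilon\|r\|^2=4\epsilon\|r\|^2 .$$
Markov's inequality gives $\|e''\|\le20\sqrt\epsilon\,\|r\|$ with probability at least $0.99$. Finally, $r-\hat r$ equals $r$ off the list, so
$$\|r-\hat r\|\le\|r\|+O\big(\sqrt{k/\epsilon}\big)\Delta+\|e''\|=O(\|r\|).$$
This proves Lemma 1.8. ∎

## C Rounding to Few Pieces

This section proves Lemma 1.9. Write $\mathrm{OPT}=\mathrm{OPT}_k(x)$. For an interval $I$, let $\Pi_I$ be the orthogonal projection onto the polynomials of degree less than $d$ on $I$, extended by zero. For a partition $Q$, put $\Pi_Q=\sum_{I\in Q}\Pi_I$.

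**Fact C.1.** *There is $\kappa=\kappa(d)\ge1$ such that every $p$ in the range of $\Pi_I$ satisfies $\|p\|_\infty\le\kappa\|p\|/\sqrt{|I|}$.*

*Proof.* This is trivial for $|I|\le16d^2$. For longer intervals, Markov's inequality for the derivative of a polynomial shows that $|p|\ge\|p\|_\infty/2$ on $\Omega(|I|/d^2)$ points of $I$. ∎

### C.1 Flat intervals

Let $\mathcal J$ be the tree describing $z$, and call its leaves *atoms*.

**Definition C.2 (flat interval).** An interval $I$ that is a union of atoms is *$t$-flat* if $\|\Pi_J(z-\Pi_Iz)\|\le t$ for every $J\in\mathcal J$ with $J\subseteq I$.

A single atom is $t$-flat for every $t\ge0$. We precompute $\Pi_Jz$ for all $J\in\mathcal J$. Flatness can then be tested in time linear in the number of atoms of $I$.

**Claim C.3.** *If $I$ is $t$-flat, then $\|\Pi_{I'}(z-\Pi_Iz)\|\le7\kappa t$ for every interval $I'\subseteq I$.*

*Proof.* A dyadic interval $J\subseteq I$ that is not in $\mathcal J$ lies inside an atom, on which $z-\Pi_Iz$ is a polynomial. So the bound in Definition C.2 holds for all dyadic $J\subseteq I$.

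Split $I'$ into dyadic intervals $J$, at most two of each length. For a unit vector $p$ in the range of $\Pi_{I'}$, Fact C.1 gives
$$\langle p,z-\Pi_Iz\rangle\le t\sum_J\|p_J\|\le\kappa t\sum_J\sqrt{|J|/|I'|}\le7\kappa t.\qquad∎$$

### C.2 The algorithm

The procedure $\mathrm{Scan}(t)$ cuts $[n]$ into $t$-flat intervals from left to right. It finds each interval by doubling and then bisecting the number of atoms. This ensures that each interval except the last stops being $t$-flat when the next atom is appended. A scan takes time $O(M\log M)$.

Let $N=2k\lceil d+2+1568\kappa^2\rceil$. Suppose $\mathrm{Scan}(t)$ has more than $N$ intervals. Append the next atom to each even-numbered interval among the first $N$. This gives $N/2$ disjoint intervals $I^+$, each containing some $J\in\mathcal J$ with
$$\|\Pi_J(z-\Pi_{I^+}z)\|>t.\tag{4}$$
We call these pairs $(I^+,J)$ the *witnesses* of the scan.

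To choose $t$, consider the $d$-th finite differences of $z$. Only $O(M)$ of them are nonzero. Let $\Lambda$ be the $(dk+1)$-th largest of their absolute values, or $0$ if there are too few.

**Claim C.4.** *We have $\Lambda=O(\mathrm{OPT})$. If $t\ge n^{d+1}\Lambda$, then $\mathrm{Scan}(t)$ has at most $N$ intervals.*

*Proof.* An optimal $p^*\in\mathcal P_k$ has at most $dk$ nonzero $d$-th differences. So some $d$-th difference of $z-p^*$ has magnitude at least $\Lambda$. Hence
$$\Lambda\le2^d\|z-p^*\|\le2^d\big(\|z-x\|+\mathrm{OPT}\big)=O(\mathrm{OPT}).$$

For the second statement, place a cut inside the window of each $d$-th difference that exceeds $\Lambda$ in magnitude. This makes at most $dk$ cuts. On each resulting piece, the discrete Taylor formula puts $z$ within $n^d\Lambda$ pointwise of a polynomial of degree less than $d$. So every union of atoms inside one piece is $t$-flat. Each witness interval $I^+$ would therefore have to contain a cut, which is impossible since $N/2>dk$. ∎

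**Algorithm 2 (rounding).**

1. Put $t_i=2^i\sqrt{\epsilon/k}\,\Lambda$. Find the first $i\ge0$ for which $\mathrm{Scan}(t_i)$ has at most $N$ intervals.
2. Let $Q$ be the partition $\mathrm{Scan}(t_i)$. If $i>0$, refine $Q$ by the endpoints of $I^+$ and $J$ for all witnesses of $\mathrm{Scan}(t_{i-1})$.
3. Return $\hat p=\Pi_Qz$.

By Claim C.4 there are $O(\log(n/\epsilon))$ scans, which gives the stated time. The partition $Q$ has at most $3N$ intervals. We take $\gamma=3N/k+1$.

### C.3 Guarantees of the algorithm

Let $P$ be an optimal partition into at most $k$ intervals, so that $\mathrm{OPT}=\|x-\Pi_Px\|$. Let $R$ be the common refinement of $P$ and $Q$. It has at most $\gamma k$ intervals. Define
$$\mathrm{loss}=\|\Pi_Rz-\Pi_Qz\|,\qquad\mathrm{gain}=\|\Pi_Rz-\Pi_Pz\|.$$

**Lemma C.5 (exchange).** $\mathrm{loss}\le\mathrm{gain}/2+O(\sqrt\epsilon\,\mathrm{OPT})$.

*Proof.* Only intervals of $Q$ that are split by $P$ contribute to the loss. Together they contain at most $2k$ intervals of $R$.

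Let $I_0\in Q$ be one of them, and let $I\supseteq I_0$ be its interval in $\mathrm{Scan}(t_i)$. On $I_0$, the polynomial $\Pi_Qz$ approximates $\Pi_Rz$ at least as well as $\Pi_Iz$ does. So $I_0$ contributes at most
$$\sum_{I'\in R,\ I'\subseteq I_0}\|\Pi_{I'}(z-\Pi_Iz)\|^2$$
to $\mathrm{loss}^2$. Claim C.3 now gives $\mathrm{loss}^2\le98\kappa^2kt_i^2$.

If $i=0$, this is $O(\epsilon\Lambda^2)=O(\epsilon\,\mathrm{OPT}^2)$, and we are done.

If $i>0$, put $t=t_{i-1}$, so that $\mathrm{loss}^2\le392\kappa^2kt^2$. At least $N/2-k$ witness intervals $I^+$ lie inside a single interval of $P$. On such an interval, $\Pi_Pz$ is one polynomial. Both $I^+$ and $J$ are unions of intervals of $R$, so $\Pi_{I^+}\Pi_R=\Pi_{I^+}$ and $\Pi_J\Pi_R=\Pi_J$. By (4),
$$\|(\Pi_Rz-\Pi_Pz)_{I^+}\|\ge\|(\Pi_Rz-\Pi_{I^+}z)_{I^+}\|\ge\|\Pi_J(z-\Pi_{I^+}z)\|>t .$$
The witness intervals are disjoint, so $\mathrm{gain}^2\ge(N/2-k)t^2\ge4\,\mathrm{loss}^2$. ∎

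Applying (1) with $p=\Pi_R(x-z)$ gives $\|\Pi_R(x-z)\|\le\sqrt\epsilon\,\mathrm{OPT}$. Also, $\Pi_R-\Pi_P$ is an orthogonal projection whose range lies in that of $\Pi_R$. Together with Lemma C.5, this shows that for some $\eta=O(\sqrt\epsilon\,\mathrm{OPT})$,
$$\|\Pi_Rx-\hat p\|\le\eta+\mathrm{gain}/2,\qquad\|\Pi_Rx-\Pi_Px\|\ge(\mathrm{gain}-\eta)_+ .$$
Using Pythagoras' theorem twice,
$$\begin{aligned}\|x-\hat p\|^2&=\mathrm{OPT}^2-\|\Pi_Rx-\Pi_Px\|^2+\|\Pi_Rx-\hat p\|^2\\&\le\mathrm{OPT}^2-(\mathrm{gain}-\eta)_+^2+(\eta+\mathrm{gain}/2)^2\\&\le\mathrm{OPT}^2+3\eta^2 .\end{aligned}$$
The last step holds for every nonnegative value of the gain; the maximum is attained at $2\eta$. This proves Lemma 1.9. ∎

## D Putting It All Together

### D.1 Trees

Obtain $S$ from Lemma 1.6, and apply Lemma 1.7 to $S$ with an independent matrix. For an optimal $P$, with probability at least $0.97$,
$$\|x-\hat x\|^2\le(1+\epsilon)\|x_{S^c}\|^2\le(1+\epsilon)^2\|x_{P^c}\|^2 .$$
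The set query uses $O(s_0/\epsilon)$ rows, which dominates the count. This proves Theorem 1.3. ∎

### D.2 Wavelets

Pad $x$ with zeros so that $n$ is a power of two, and increase $k$ to the least power of two above it. This does not increase $\mathrm{OPT}_k(x)$. If now $k>n/2$, we simply measure all of $x$. Otherwise put $L=\log(n/k)\ge1$, and call the $k$ dyadic intervals of length $n/k$ the *top intervals*.

We use a discrete form of Alpert's basis [Alp93]. It has two kinds of vectors:

- For each top interval $J$, an orthonormal basis of the range of $\Pi_J$.
- For each dyadic $J$ with $2\le|J|\le n/k$ and halves $J',J''$, an orthonormal basis of the range of $\Pi_{J'}+\Pi_{J''}-\Pi_J$. These are the *wavelets* of $J$.

Each of these spaces has dimension at most $d$, and together the vectors form an orthonormal basis of $\mathbb R^n$. Let $\Psi x$ be the vector of coefficients of $x$.

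Arrange the coefficients in $dk$ trees, one for each top interval and each $j\in[d]$. The root holds the coefficient of the $j$-th polynomial on the top interval. Its only child holds the coefficient of the $j$-th wavelet of that interval, and the remaining nodes follow the dyadic subdivision. Missing basis vectors are represented by dummy nodes of value zero. Each root-to-leaf path has $D=L+1$ nodes.

**Claim D.1.**

1. *If $p\in\mathcal P_k$, then $\Psi p$ is supported on a member of $\mathcal T(2dkD,\,2dk)$.*
2. *If $p\in\mathcal P_j$ and $j\ge k$, then $\|\Psi p\|_1=O(\sqrt j\,\|p\|)$.*

*Proof.* The wavelets of $J$ are orthogonal to $p$ unless a breakpoint of $p$ splits $J$. The intervals split by one breakpoint form a path starting at a top interval. Including the $dk$ roots gives the first part.

For the second part, let $u$ be a unit-norm polynomial piece supported on an interval $I$. By Fact C.1, every basis vector $\psi$ associated with $J$ satisfies
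$$|\langle u,\psi\rangle|\le\frac{2\kappa^2|I\cap J|}{\sqrt{|I||J|}} .$$
Only intervals $J$ that meet $I$ without lying inside it have nonzero wavelet coefficients, and there are at most two of each length. Their contributions decay geometrically as $|J|$ moves away from $|I|$, so they sum to $O(1)$. The roots contribute $O(\sqrt{k|I|/n})$.

Summing over the pieces of $p$ and applying Cauchy–Schwarz gives $\|\Psi p\|_1=O((\sqrt j+\sqrt k)\|p\|)$. ∎

### D.3 Piecewise polynomials

We take two independent sketches of $c=\Psi x$: that of Theorem 1.3 and that of Lemma 1.8.

**Algorithm 3 (main algorithm).**

1. Apply Theorem 1.3 with accuracy $1$ and the family $\mathcal T(2dkD,2dk)$. Zero the dummy entries of the result, and call it $\hat c$.
2. By linearity, form the second sketch of $r=c-\hat c$. Apply Lemma 1.8 with accuracy $\epsilon_1=\Theta(\epsilon)$ to obtain $\hat r$.
3. Apply Lemma 1.9 to $z=\Psi^{-1}(\hat c+\hat r)$.

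In the first step the logarithmic factor of Theorem 1.3 equals $1$, so this step uses $O(kL)$ measurements. By Claim D.1(1), $\|r\|\le2\,\mathrm{OPT}_k(x)$ with probability at least $0.97$.

The vector $r$ is independent of the second sketch. So with probability at least $0.96$ the conclusions of Lemma 1.8 hold as well. In that case $\|x-z\|=O(\mathrm{OPT}_k(x))$. Moreover, for every $p\in\mathcal P_{\gamma k}$, Claim D.1(2) gives
$$|\langle x-z,p\rangle|\le\|e'\|_\infty\|\Psi p\|_1+\|e''\|\,\|p\|=O(\sqrt{\epsilon_1})\,\mathrm{OPT}_k(x)\,\|p\|.$$
This is (1) when $\epsilon_1$ is a small enough constant multiple of $\epsilon$.

The vector $z$ has $O(kL+k/\epsilon)$ nonzero coefficients, and hence a dyadic description with $O(\epsilon^{-1}kL^2)$ nodes. Lemma 1.9, followed by a rescaling of $\epsilon$, gives the approximation guarantee. Restricting the output to the original coordinates increases neither the error nor the number of pieces.

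The number of measurements is
$$\underbrace{O(kL)}_{\text{identification}}+\underbrace{O(kL)}_{\text{set query}}+\underbrace{O(\epsilon^{-1}kL)}_{\text{refinement}} .$$
Each coordinate of $x$ affects $O(L)$ coefficients, and each coefficient affects $O(L)$ rows. The column sparsity is therefore $O(L^2)$. Every step takes time $\epsilon^{-1}k\,\mathrm{polylog}\,n$. This proves Theorem 1.2. ∎

### D.4 Exactly $k$ pieces

Let $d=1$, and let $k$ and $n$ have their original values. Run the first two steps of Algorithm 3 with $\epsilon_1=\Theta(\epsilon^2)$. Then $|\langle x-z,p\rangle|\le\eta\|p\|$ for all $p\in\mathcal P_{2k}$, where $\eta=\epsilon\,\mathrm{OPT}_k(x)/2$.

Let $\hat p$ be the member of $\mathcal P_k$ closest to $z$. Its breakpoints can be chosen among those of $z$, because with the values fixed, the squared error is affine in the position of a breakpoint within a piece of $z$. Dynamic programming [JKM+98] therefore finds $\hat p$ in time $\mathrm{poly}(k,\log n,1/\epsilon)$.

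If $p^*$ is optimal for $x$, then
$$\|x-\hat p\|^2-\|x-p^*\|^2\le2\langle x-z,\,p^*-\hat p\rangle\le2\eta\big(\|x-\hat p\|+\|x-p^*\|\big).$$
Hence $\|x-\hat p\|\le\mathrm{OPT}_k(x)+2\eta=(1+\epsilon)\mathrm{OPT}_k(x)$. ∎
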